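\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{An elementary proof of the weak semiconvexity estimates for Schr\"odinger potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Conforti's weak semiconvexity and semiconcavity bounds for Schr\"odinger potentials, under the original assumptions and without stochastic calculus. Weak convexity is propagated along the Hamilton-Jacobi-Bellman flow by a derivative test at a single point, whose existence follows from using the reciprocal of the solution of the heat equation as a barrier. The original statement contains a scaling error. We correct it, and show by counterexamples that a correction is necessary. The logarithmic Sobolev inequality for Schr\"odinger bridges is then deduced with the same tools.
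\end{abstract}

\section{Introduction and statement of the main results}

Let $\mu,\nu$ be probability measures on $\R^d$ and let $T>0$. The Schr\"odinger problem asks for the coupling of $\mu$ and $\nu$ that is closest in relative entropy to the law of $(B_0,B_T)$, where $B$ is a Brownian motion with $B_0\sim\mu$; see \cite{Leo}. Its solution, the static Schr\"odinger bridge, has the form
\[
\hat\pi(\De x\,\De y)=(2\pi T)^{-d/2}\exp\Big(-\varphi(x)-\psi(y)-\frac{|x-y|^2}{2T}\Big)\De x\,\De y .
\]
We are interested in the convexity properties of the Schr\"odinger potentials $\varphi$ and $\psi$. For $U\in C^1(\R^d)$ and $r>0$, these are measured by
\[
\kappa_U(r)=\inf_{|x-y|=r}r^{-2}\langle\nabla U(x)-\nabla U(y),x-y\rangle,\qquad \ell_U(r)=-\kappa_{-U}(r).
\]
When one marginal is strongly log-concave, bounds on the potentials follow from the Pr\'ekopa-Leindler and Brascamp-Lieb inequalities \cite{FGP,CP}. Conforti \cite[Thm.~1.2]{Con} removed this restriction by allowing a defect of convexity described by the function
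\[
f_L(r)=2\sqrt L\,\tanh\big(r\sqrt L/2\big),\qquad L\ge0 .
\]
His key discovery is that the bound $\kappa_g(r)\ge-r^{-1}f_L(r)$ is preserved by the Hamilton-Jacobi-Bellman (HJB) flow $g\mapsto-\log P_te^{-g}$, where $P_t$ is the heat semigroup generated by $\frac12\Delta$. To prove it, he approximates $g$ within this class by functions with bounded Hessian, couples two controlled diffusions by reflection, and builds a supermartingale from the It\^o differentials of their distance and direction. The theorem then follows by an iteration. The extensions in \cite{CDG,CCE} also rest on coupling by reflection. Gozlan and Sylvestre \cite{GS} treat general moduli of convexity with the Pr\'ekopa-Leindler inequality and obtain estimates of a different form.

The aim of this note is to prove Conforti's theorem using only calculus and Jensen's inequality. For the invariance property we use the two-point maximum principle of Andrews and Clutterbuck \cite[Thm.~4.1]{AC}, see also \cite{Ni}. It is known to be the analytic counterpart of coupling by reflection (\cite{PP}, \cite[Rem.~4]{CCE}). The delicate part of such an argument is to find a first point of contact. In \cite{AC}, which concerns the Dirichlet problem in a bounded convex domain, this takes two lemmas on boundary behaviour. Here the domain is unbounded and $\nabla g$ may grow arbitrarily fast. Our main observation is that both difficulties disappear if one multiplies $e^{-g}$ by a log-concave cutoff, solves the heat equation \emph{in the whole space}, and uses the reciprocal $1/h$ of the solution as a barrier. The only facts needed about $h$ are then that $h$ and $\nabla h$ are continuous and vanish at infinity. No smoothing of $g$ and no a priori estimate for the HJB equation are required. (A log-concave cutoff is combined with Dirichlet conditions in \cite[Sec.~2.2]{KM}, and $-\log h$ is used as a Lyapunov function for the coupled diffusions in \cite{CCE}.)

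In the rest of the proof we keep the plan of \cite{Con}, which passes from $\psi$ to $\varphi$ and back. We go round this loop only once, starting from the best constant as in \cite{CP,GS}. This removes the iteration and the study of the map being iterated.

\paragraph{Organization} The statements are given below. Sections \ref{sec:flow} and \ref{sec:bounds} contain the entire proof of the main result, Theorem \ref{thm:main}. Section \ref{sec:LSI} derives the logarithmic Sobolev inequality from it. The Appendix, on which the proofs do not depend, compares our constants with those of \cite{Con}. All references to \cite{Con} are to its arXiv version.

\begin{assumption}\label{ass}
The measures $\mu,\nu$ have densities $\exp(-U^\mu)$, $\exp(-U^\nu)$ with $U^\mu,U^\nu\in C^2(\R^d)$. Condition $(\mathbf{H1})$ holds, together with $(\mathbf{H2})$ or $(\mathbf{H2'})$.
\begin{itemize}
\item[$(\mathbf{H1})$] The second moment and the entropy of $\mu$ are finite, and $\nabla^2U^\mu\le\beta_\mu\mathrm I$ for some $\beta_\mu>0$.
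\item[$(\mathbf{H2})$] For some $\alpha_\nu>0$ and $L\ge0$, we have $\kappa_{U^\nu}(r)\ge\alpha_\nu-r^{-1}f_L(r)$ for all $r>0$.
\item[$(\mathbf{H2'})$] For some $\alpha_\nu>0$ and $R,L'\ge0$, we have $\kappa_{U^\nu}(r)\ge\alpha_\nu-L'\mathbf 1_{\{r\le R\}}$ for all $r>0$. In this case $L$ denotes the least nonnegative number such that $f_L(R)\ge RL'$.
\end{itemize}
\end{assumption}

\begin{remark}
Since $f_L'=L-f_L^2/4$, we have on $[0,\infty)$
\begin{equation}\label{eq:f}
0\le f_L\le2\sqrt L,\qquad 0\le f_L'\le L,\qquad 2f_L''=-f_Lf_L'.
\end{equation}
Thus $f_L$ is concave and $f_L(r)/r$ is nonincreasing. In particular $(\mathbf{H2'})$ implies $(\mathbf{H2})$, and we work with $(\mathbf{H2})$ from now on.
\end{remark}

\paragraph{The Schr\"odinger system} The marginal constraints on $\hat\pi$ say that $\varphi,\psi:\R^d\to\R$ solve
\begin{equation}\label{eq:system}
\varphi=U^\mu+\log P_Te^{-\psi},\qquad \psi=U^\nu+\log P_Te^{-\varphi}.
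\end{equation}
Under Assumption \ref{ass} there is a solution, unique up to $(\varphi,\psi)\mapsto(\varphi+c,\psi-c)$; see \cite[Sec.~2]{NW} and \cite{Leo}.

\paragraph{Bounds for the potentials} For $\alpha>-1/T$ and $s\ge0$, let
\begin{equation}\label{eq:F}
F(\alpha,s)=\beta_\mu s+\frac{s}{T(1+T\alpha)}+\frac{\sqrt s}{1+T\alpha}\,f_L\Big(\frac{\sqrt s}{1+T\alpha}\Big).
\end{equation}
The derivative of $s\mapsto\sqrt sf_L(\sqrt s)$ at $s=r^2$ is $\frac12(f_L(r)/r+f_L'(r))$, which is nonnegative and nonincreasing. Hence $F(\alpha,\cdot)$ is a concave increasing bijection of $[0,\infty)$. We call its inverse $G(\alpha,\cdot)$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, any solution $(\varphi,\psi)$ of \eqref{eq:system} is of class $C^2$. The equation
\begin{equation}\label{eq:fixed}
\alpha=\alpha_\nu-\frac1T+\frac{G(\alpha,2)}{2T^2}
\end{equation}
has a smallest solution $\alpha_\psi$ in $(\alpha_\nu-1/T,\infty)$, and for all $r>0$
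\begin{align}
\kappa_\psi(r)&\ge\alpha_\psi-r^{-1}f_L(r),\label{eq:convex}\\
\ell_\varphi(r)&\le\beta_\mu-\frac{\alpha_\psi}{1+T\alpha_\psi}+\frac{r^{-1}}{1+T\alpha_\psi}\,f_L\Big(\frac r{1+T\alpha_\psi}\Big).\label{eq:concave}
\end{align}
\end{theorem}

\begin{remark}\label{rem:scaling}
This is \cite[Thm.~1.2]{Con} with one correction. Write $\lambda=1+T\alpha$. Where \eqref{eq:F} and \eqref{eq:concave} contain $\lambda^{-1}f_L(\cdot/\lambda)$, the statement in \cite{Con} has $\lambda^{-2}f_L(\cdot)$, because the argument of $f_L$ is not rescaled after the change of variables in the proof of \cite[Lemma~3.1]{Con}. Theorem \ref{thm:main} is exactly what the proof in \cite{Con} gives once this is repaired. It implies the uncorrected statement when $L=0$ or the fixed point in that statement is nonpositive (Proposition \ref{prop:compare}). In general both uncorrected inequalities are false (Proposition \ref{prop:counter}). The explicit bounds on $\alpha_\psi$ in \cite[Cor.~1.1]{Con} are unaffected, as they use only that the last term of $F$ lies between $0$ and $Ls/\lambda^2$.
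\end{remark}

A probability measure $\rho$ satisfies the logarithmic Sobolev inequality (LSI) with constant $C$ if, for all positive $f\in C^1\cap L^1(\rho)$,
\[
\Ent_\rho(f):=\int f\log\frac{f}{\int f\De\rho}\,\De\rho\le\frac C2\int\frac{|\nabla f|^2}f\,\De\rho .
\]

\begin{theorem}\label{thm:LSI}
Suppose, in addition to Assumption \ref{ass}, that $\mu$ satisfies LSI with constant $C_\mu$. Set
\[
a_t=\frac{\alpha_\psi}{1+t\alpha_\psi}-\frac L{(1+t\alpha_\psi)^2},\qquad c_t=\exp\Big(-\int_0^ta_s\,\De s\Big).
\]
Then $\hat\pi$ satisfies LSI with constant $\max\big\{2C_\mu,\ 2C_\mu c_T^2+\int_0^Tc_t^2\,\De t\big\}$.
\end{theorem}

This is \cite[Thm.~1.3]{Con}, except that the squares on $c_T$ and $c_t$ are missing there. Remark \ref{rem:squares} shows that they cannot be omitted.

\section{Invariance of weak convexity under the HJB flow}\label{sec:flow}

Let $\cF_L$ be the set of $g\in C^1(\R^d)$ such that $\kappa_g(r)\ge-r^{-1}f_L(r)$ for all $r>0$. We use the log-concave cutoffs $\zeta_N(x)=(1-|x|^2/N^2)_+^3$, with $\zeta_\infty=1$. The case $N=\infty$ of the following result is \cite[Thm.~2.1]{Con}.

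\begin{theorem}\label{thm:flow}
If $g\in\cF_L$, then $-\log P_T(\zeta_Ne^{-g})\in\cF_L$ for all $T>0$ and $N\in(0,\infty]$.
\end{theorem}

\begin{proof}
Integrating $\langle\nabla g(x)-\nabla g(0),x\rangle\ge-2\sqrt L|x|$ along rays gives $g(x)\ge-C(1+|x|)$. By dominated convergence, $P_T(\zeta_Ne^{-g})$ and its gradient converge pointwise to $P_Te^{-g}$ and its gradient as $N\to\infty$. So we may assume $N<\infty$.

Let $h(t,\cdot)=P_t(\zeta_Ne^{-g})$. The initial datum is nonnegative, $C^1$ and compactly supported. Therefore $h$ and $\nabla h$ are continuous on $[0,T]\times\R^d$ and vanish at infinity, $h$ is smooth and positive for $t>0$, and $\nabla h=0$ wherever $h=0$. Fix $\varepsilon>0$ and define, on $\{h>0\}$,
\[
p=-\frac{\nabla h}h,\qquad w=\frac{\varepsilon e^{(L+1)t}}h,\qquad D=\partial_t+\langle p,\nabla\rangle .
\]
Since $h$ solves the heat equation, the product rule gives $h\,(D-\frac12\Delta)u=(\partial_t-\frac12\Delta)(hu)$ for any smooth $u$. Hence, for $t>0$,
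\begin{equation}\label{eq:pw}
Dp-\tfrac12\Delta p=0,\qquad Dw-\tfrac12\Delta w=(L+1)w .
\end{equation}
For $(t,x)$ and $(t,y)$ in $\{h>0\}$, consider the continuous function
\[
\Phi(t,x,y)=\Big\langle p(t,x)-p(t,y),\frac{x-y}{|x-y|}\Big\rangle+f_L(|x-y|)+w(t,x)+w(t,y),
\]
where the first term is $0$ if $x=y$. As $\varepsilon$ is arbitrary, it suffices to show that $\Phi>0$. This is clear if $x=y$. It also holds at $t=0$, because $g\in\cF_L$ and $-\log\zeta_N$ is convex. Suppose that it fails somewhere.

\medskip\noindent\underline{Step 1: there is a first zero.} For every $M\ge0$, the set
\[
K_M=\{h>0,\ w-|p|\le M\}=\big\{(t,x)\in[0,T]\times\R^d:\ |\nabla h|+Mh\ge\varepsilon e^{(L+1)t}\big\}
\]
is compact. In particular $w-|p|$ is bounded below, say by $-M$. Since
\[
\Phi(t,x,y)\ge(w-|p|)(t,x)+(w-|p|)(t,y),
\]
the inequality $\Phi\le0$ forces both $(t,x)$ and $(t,y)$ to lie in $K_M$. So $\{\Phi\le0\}$ is compact, and contains a point $(t,x,y)$ with $t$ minimal. Then $t>0$, $x\ne y$, and by continuity $\Phi(t,x,y)=0$ is the minimum of $\Phi$ over $(0,t]\times\R^d\times\R^d$.

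\medskip\noindent\underline{Step 2: the derivative test.} Dropping $t$ from the notation, put
\[
r=|x-y|,\qquad v=(x-y)/r,\qquad q=p(x)-p(y),\qquad W=w(x)+w(y),
\]
so that $\langle q,v\rangle+f_L(r)=-W$. The derivative of $s\mapsto\Phi(t+s,x+sp(x),y+sp(y))$ at $s=0$ is nonpositive:
\[
0\ge\langle Dp(x)-Dp(y),v\rangle+\frac{|q|^2-\langle q,v\rangle^2}r+f_L'(r)\langle q,v\rangle+Dw(x)+Dw(y).
\]
Next, complete $v$ to an orthonormal basis $v,v_2,\dots,v_d$, and move $(x,y)$ along the $d$ lines $(x+sv,y-sv)$ and $(x+sv_i,y+sv_i)$. For small $s$ the direction of $x-y$ does not change. Its length is $r+2s$ on the first line and $r$ on the others. The second derivatives of $\Phi$ along these lines are nonnegative at $s=0$, and adding them gives
\[
0\le\langle\Delta p(x)-\Delta p(y),v\rangle+4f_L''(r)+\Delta w(x)+\Delta w(y).
\]
Subtract half of this inequality from the previous one. By \eqref{eq:pw}, $|q|^2\ge\langle q,v\rangle^2$ and \eqref{eq:f},
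\[
0\ge(L+1)W+f_L'(r)\big(\langle q,v\rangle+f_L(r)\big)=\big(L+1-f_L'(r)\big)W\ge W>0,
\]
a contradiction.
\end{proof}

\section{Second order estimates for the potentials}\label{sec:bounds}

\subsection{From weak semiconvexity to weak semiconcavity}

As in \cite{Con}, a quadratic term is handled by completing the square. Finite values of $N$ will be needed only in Section \ref{sec:LSI}.

\begin{lemma}\label{lem:square}
Let $\psi\in C^1(\R^d)$ satisfy $\kappa_\psi(r)\ge\alpha-r^{-1}f_L(r)$ for all $r>0$. Let $t>0$ be such that $\lambda:=1+t\alpha>0$, and let $N\in(0,\infty]$. Then $u=-\log P_t(\zeta_Ne^{-\psi})$ satisfies
\[
\kappa_u(r)\ge\frac\alpha\lambda-\frac{f_L(r/\lambda)}{\lambda r}\qquad\forall r>0 .
\]
\end{lemma}

\begin{proof}
The function $g=\psi-\frac\alpha2|\cdot|^2$ is in $\cF_L$. By Theorem \ref{thm:flow}, so is $\tilde u=-\log P_{t/\lambda}(\zeta_Ne^{-g})$. The identity
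\[
\frac{|x-y|^2}{2t}+\frac\alpha2|y|^2=\frac{\alpha}{2\lambda}|x|^2+\frac\lambda{2t}\Big|y-\frac x\lambda\Big|^2
\]
shows that $u(x)=\frac\alpha{2\lambda}|x|^2+\tilde u(x/\lambda)+\mathrm{const}$. Hence $\kappa_u(r)=\alpha/\lambda+\lambda^{-2}\kappa_{\tilde u}(r/\lambda)$.
\end{proof}

Taking $t=T$ and $N=\infty$, and using $(\mathbf{H1})$, we find that for a solution of \eqref{eq:system} and any $\alpha>-1/T$,
\begin{equation}\label{eq:implication}
\kappa_\psi(r)\ge\alpha-\frac{f_L(r)}r\quad\forall r>0\qquad\Longrightarrow\qquad\ell_\varphi(r)\le\frac{F(\alpha,r^2)}{r^2}-\frac1T\quad\forall r>0 .
\end{equation}
For $\alpha=\alpha_\psi$, this says precisely that \eqref{eq:convex} implies \eqref{eq:concave}.

\subsection{From weak semiconcavity to a variance bound}

The next estimate is taken from the proof of \cite[Lemma~3.3]{Con}. We replace the integration by parts used there with a dilation, so that there are no boundary terms or integrability conditions to check.

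\begin{lemma}\label{lem:variance}
Let $X$ be a square integrable random vector with density $e^{-V}$, where $V\in C^1(\R^d)$. Suppose that $\ell_V(r)\le r^{-2}F(r^2)$ for all $r>0$, with $F:[0,\infty)\to[0,\infty)$ continuous, concave and increasing. Then $F(2\Var\langle v,X\rangle)\ge2$ for every unit vector $v$.
\end{lemma}

\begin{proof}
Condition $X$ on its projection onto $v^\perp$. The conditional laws live on lines parallel to $v$ and satisfy the same hypothesis. Their variances are on average at most $\Var\langle v,X\rangle$. Since $F$ is increasing, it is enough to treat $d=1$.

Let $(x_\tau,y_\tau)$ be obtained by dilating the pair $(x,y)$ by a factor $\tau$ about its midpoint. This linear map of $\R^2$ has determinant $\tau$. Fix $\theta>1$. For $1\le\tau\le\theta$,
\[
\frac{\De}{\De\tau}\big(V(x_\tau)+V(y_\tau)\big)=\frac{(V'(x_\tau)-V'(y_\tau))(x_\tau-y_\tau)}{2\tau}\le\frac{F(\theta^2(x-y)^2)}{2\tau}.
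\]
Integrate in $\tau$ and let $Y$ be an independent copy of $X$. Jensen's inequality gives
\[
\theta^{-1}=\iint e^{-V(x_\theta)-V(y_\theta)}\De x\,\De y\ge\E\,\theta^{-F(\theta^2(X-Y)^2)/2}\ge\theta^{-F(2\theta^2\Var X)/2}.
\]
Thus $F(2\theta^2\Var X)\ge2$, and we let $\theta\downarrow1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $V_y(x)=\varphi(x)+\frac{|x|^2}{2T}-\frac{\langle x,y\rangle}T$, and let $\hat\pi^y$ be the probability measure with density proportional to $e^{-V_y}$. The second equation of \eqref{eq:system} reads
\begin{equation}\label{eq:laplace}
\psi(y)=U^\nu(y)-\frac{|y|^2}{2T}+\Lambda(y)+\mathrm{const},\qquad\Lambda(y)=\log\int e^{-V_y(x)}\De x .
\end{equation}
The integral is a Laplace transform which is finite for every $y$. It is therefore smooth and can be differentiated under the integral sign, which yields $\nabla^2\Lambda(y)=T^{-2}\mathrm{Cov}(\hat\pi^y)$, as in \cite{CP}. Hence $\psi\in C^2$, and in the same way $\varphi\in C^2$.

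Now set
\[
\sigma^2=\inf_{y\in\R^d,\ |v|=1}\Var_{X\sim\hat\pi^y}\langle v,X\rangle,\qquad\alpha_0=\alpha_\nu-\frac1T,\qquad\alpha^*=\alpha_0+\frac{\sigma^2}{T^2}.
\]
By \eqref{eq:laplace} and $(\mathbf{H2})$, we have $\kappa_\psi(r)\ge\alpha^*-r^{-1}f_L(r)$ for all $r>0$. Then \eqref{eq:implication} gives $\ell_{V_y}(r)\le r^{-2}F(\alpha^*,r^2)$ for every $y$, and Lemma \ref{lem:variance} gives $F(\alpha^*,2\sigma^2)\ge2$.

Equation \eqref{eq:fixed} is equivalent to $H(\alpha)=2$, where
\[
H(\alpha)=F\big(\alpha,2T^2(\alpha-\alpha_0)\big),\qquad\alpha\ge\alpha_0 .
\]
This function is continuous, $H(\alpha_0)=0$, and we have just shown that $H(\alpha^*)\ge2$. So there is a smallest solution $\alpha_\psi$, and $\alpha_0<\alpha_\psi\le\alpha^*$. This proves \eqref{eq:convex}, and \eqref{eq:concave} follows from \eqref{eq:implication}.
\end{proof}

\section{Logarithmic Sobolev inequality for the bridge}\label{sec:LSI}

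Following \cite[Sec.~4]{Con}, we combine a gradient estimate with a conditional LSI. Both come from the classical Bakry-\'Emery computation \cite{BGL}. The cutoff lets us carry it out directly for the heat equation, without constructing a diffusion.

\begin{proof}[Proof of Theorem \ref{thm:LSI}]
By the usual approximation, we need only consider test functions that are smooth, positive, and constant outside a compact set. The conditional law of $y$ given $x$ under $\hat\pi$ is the kernel $Q\xi=P_T(\xi e^{-\psi})/P_Te^{-\psi}$.

\medskip\noindent\underline{Step 1: conditional inequalities.} We claim that, for any test function $\xi$ on $\R^d$,
\begin{equation}\label{eq:local}
\frac{|\nabla Q\xi|^2}{Q\xi}\le c_T^2\,Q\Big(\frac{|\nabla\xi|^2}\xi\Big),\qquad
Q(\xi\log\xi)-Q\xi\log Q\xi\le\frac12\Big(\int_0^Tc_t^2\,\De t\Big)Q\Big(\frac{|\nabla\xi|^2}\xi\Big).
\end{equation}
For $N<\infty$, put $h_0=\zeta_Ne^{-\psi}$, $h_t=P_th_0$, $k_t=P_t(\xi h_0)$, and
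\[
\eta=\log(k/h),\qquad E=k\eta,\qquad I=k|\nabla\eta|^2 .
\]
By \eqref{eq:convex}, Lemma \ref{lem:square} and $f_L(r)\le Lr$, the eigenvalues of $-\nabla^2\log h_t$ are at least $a_t$. Writing $\Box=\partial_t-\frac12\Delta$ and using $\Box h=\Box k=0$, we compute
\[
\Box E=-\tfrac12I,\qquad\Box I=2k\langle\nabla^2\log h\,\nabla\eta,\nabla\eta\rangle-k|\nabla^2\eta|^2\le-2a_tI .
\]
Moreover $|E_t|+I_t\le C\,P_t(h_0+|\nabla h_0|^2/h_0)$ by the Cauchy-Schwarz inequality, and the function in parentheses is continuous with compact support. So $E$ and $I$, extended by zero on $\{h=0\}$, are continuous on $[0,T]\times\R^d$ and vanish at infinity. The maximum principle for the heat equation now shows, one after the other, that
\[
c_t^{-2}I_t-P_tI_0\le0\qquad\text{and}\qquad P_tE_0-E_t-\frac12\Big(\int_0^tc_s^2\,\De s\Big)P_tI_0\le0 ,
\]
since each left-hand side is a subsolution vanishing at $t=0$. Take $t=T$, divide by $h_T$ and let $N\to\infty$ to obtain \eqref{eq:local}.

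\medskip\noindent\underline{Step 2: mixing.} For a test function $f$ on $\R^d\times\R^d$, let $\bar f(x)=Q[f(x,\cdot)](x)$. Then $\nabla\bar f(x)=Q[\nabla_xf(x,\cdot)](x)+(\nabla Q[f(x,\cdot)])(x)$. The Cauchy-Schwarz inequality and the first part of \eqref{eq:local} give
\[
\int\frac{|\nabla\bar f|^2}{\bar f}\,\De\mu\le\int\frac{2|\nabla_xf|^2+2c_T^2|\nabla_yf|^2}f\,\De\hat\pi .
\]
Finally, $\Ent_{\hat\pi}(f)=\Ent_\mu(\bar f)+\int\Ent_{Q(x,\cdot)}(f(x,\cdot))\,\mu(\De x)$. Bounding the first term by the LSI for $\mu$, and the second by the second part of \eqref{eq:local}, we get the stated constant.
\end{proof}

\section{Appendix}

Let $\tilde F$ be defined as in \eqref{eq:F}, but with last term $\sqrt sf_L(\sqrt s)/(1+T\alpha)^2$. Let $\tilde H$ and $\tilde\alpha$ be the corresponding versions of $H$ and $\alpha_\psi$. The inequalities stated in \cite[Thm.~1.2]{Con} are
\begin{equation}\label{eq:printed}
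\kappa_\psi(r)\ge\tilde\alpha-r^{-1}f_L(r),\qquad\ell_\varphi(r)\le\beta_\mu-\frac{\tilde\alpha}{1+T\tilde\alpha}+\frac{r^{-1}f_L(r)}{(1+T\tilde\alpha)^2}.
\end{equation}

\begin{prop}\label{prop:compare}
Let Assumption \ref{ass} hold. If $L=0$ or $\tilde\alpha\le0$, then $\alpha_\psi\ge\tilde\alpha$ and \eqref{eq:printed} holds.
\end{prop}

\begin{proof}
For $L=0$ the two statements coincide. Suppose $\tilde\alpha\le0$. By concavity, $\lambda^{-1}f_L(r/\lambda)\le\lambda^{-2}f_L(r)$ for $0<\lambda\le1$, so $F(\alpha,\cdot)\le\tilde F(\alpha,\cdot)$ for $\alpha\le0$. Thus $H\le\tilde H<2$ on $[\alpha_0,\tilde\alpha)$, whence $\alpha_\psi\ge\tilde\alpha$. Now use \eqref{eq:convex}, and then \eqref{eq:implication} with $\alpha=\tilde\alpha$.
\end{proof}

\begin{prop}\label{prop:counter}
Each inequality in \eqref{eq:printed} fails for some pair of marginals satisfying Assumption \ref{ass}.
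\end{prop}

\begin{proof}
Let $d=T=1$ and $\mu=\cN(0,1)$, so that $\beta_\mu=1$. For $a>0$, the function $-\log\cosh(a\,\cdot)$ belongs to $\cF_{a^2}$, because for $x-y=r>0$
\[
a\tanh(ax)-a\tanh(ay)=\frac{2a\sinh(ar)}{\cosh(ar)+\cosh(a(x+y))}\le2a\tanh(ar/2).
\]

\noindent\underline{The second inequality.} Take $\psi(y)=\frac32y^2-\log\cosh(4y)$, and let \eqref{eq:system} define first $\varphi$ and then $U^\nu$. By the symmetry of $P_1$, $\nu$ is a probability measure. A Gaussian integral shows that $P_1e^{-\psi}(x)$ is proportional to $e^{-3x^2/8}\cosh x$, so
\[
\varphi(x)=x^2/8+\log\cosh x+\mathrm{const}.
\]
As $\varphi$ is convex, so is $U^\nu-\psi=-\log P_1e^{-\varphi}$, by Theorem \ref{thm:flow} with $L=0$. Hence $(\mathbf{H2})$ holds with $\alpha_\nu=3$ and $L=16$. Whatever the value of $\tilde\alpha>\alpha_\nu-1=2$, the second inequality in \eqref{eq:printed} would give $\ell_\varphi(2)\le\frac13+\frac49<1$. However,
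\[
\ell_\varphi(2)\ge\tfrac12\big(\varphi'(1)-\varphi'(-1)\big)=\tfrac14+\tanh1>1 .
\]

\noindent\underline{The first inequality.} Take $\nu=\frac12\cN(-1,\frac1n)+\frac12\cN(1,\frac1n)$, and let $n\to\infty$. Here $U^\nu(y)=\frac n2y^2-\log\cosh(ny)+\mathrm{const}$, so $(\mathbf{H2})$ holds with $\alpha_\nu=n$ and $L=n^2$. For $\alpha\ge n-1$ we have $\tilde F(\alpha,s)\le s+(s+2\sqrt s)/n$, and therefore $\tilde\alpha\ge n-o(1)$. By \eqref{eq:laplace}, $\psi''(0)=n-n^2-1+\Var(\hat\pi^0)$. Letting $r\to0$ in the first inequality of \eqref{eq:printed} would thus give $\Var(\hat\pi^0)\ge1-o(1)$.

We now compute the limit of this variance. By uniqueness, $\varphi$, $\psi$ and $\Lambda$ are even. Let $\rho_n$ be the probability measure proportional to $e^{-\Lambda}\nu$. From \eqref{eq:system} and \eqref{eq:laplace},
\begin{equation}\label{eq:cosh}
e^{\varphi(x)-\varphi(0)}=\int e^{xy}\rho_n(\De y)=\int\cosh(xy)\,\rho_n(\De y)\ge1 .
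\end{equation}
In particular $\varphi$ is convex, so $0\le\Lambda''\le1$ by Theorem \ref{thm:flow} with $L=0$. Then $0\le\Lambda(y)-\Lambda(0)\le y^2/2$, and Jensen's inequality gives $\De\rho_n/\De\nu\le e$. Since $\int|\cosh(xy)-\cosh x|\,\nu(\De y)\to0$, the quantity \eqref{eq:cosh} converges to $\cosh x$. By dominated convergence,
\[
\Var(\hat\pi^0)\longrightarrow\frac{\int x^2e^{-x^2/2}(\cosh x)^{-1}\De x}{\int e^{-x^2/2}(\cosh x)^{-1}\De x}.
\]
The limit is less than $1$, because $1/\cosh x$ is strictly decreasing in $x^2$. So the inequality fails for large $n$.
\end{proof}

\begin{remark}\label{rem:squares}
Let $d=T=1$, $\mu=\cN(0,\delta)$ and $\nu=\cN(0,4)$, so that $C_\mu=1/\beta_\mu=\delta$, $\alpha_\nu=1/4$ and $L=0$. Then $c_t=(1+t\alpha_\psi)^{-1}$, and $\alpha_\psi\to-3/4$ as $\delta\to0$. Without the squares, the constant of Theorem \ref{thm:LSI} would tend to $\frac43\log4<2$. But any LSI constant of $\hat\pi$ is at least $\Var(\nu)=4$.
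\end{remark}

\end{document}
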